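\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,latexsym,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{operation}{Operation}
\newenvironment{proof}{{\sc Proof. }}{\hfill$\Box$\vspace{0.2in}}
\title{Approximation algorithms for the maximum weight internal spanning tree problem on digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Given a vertex-weighted digraph with a root, the directed maximum weight internal spanning tree (directed MwIST) problem
seeks a spanning out-tree in which the vertices having a child weigh as much as possible.
It contains the undirected MwIST problem, and we are aware of no constant approximation ratio for it.
We bound the optimum by a bipartite matching, and show that this matching can always be covered by two spanning out-trees.
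This gives a deterministic $1/2$-approximation algorithm on all digraphs,
and it shows that the integrality gap of the natural linear relaxation is exactly $1/2$.
For unit weights on digraphs without $2$-cycles, a third tree raises the ratio to $3/5$.
We also show that directed MwIST is at least as hard to approximate as {\sc Max-Sat},
so that no ratio above $7/8$ is possible unless P $=$ NP.
\end{abstract}

\section{Introduction}
In the {\em directed maximum weight internal spanning tree} (directed MwIST) problem,
the input is a loopless digraph $D = (V, A)$, a nonnegative weight $w(v)$ for each vertex $v$, and a root $r$ from which every vertex is reachable.
A {\em spanning tree} of $D$, also called an out-branching, consists of one arc entering each vertex other than $r$, chosen so that no cycle is formed.
A vertex is {\em internal} if it has a child.
The goal is to maximize $w(T)$, the total weight of the internal vertices of the spanning tree $T$.
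If no root is prescribed, one tries every vertex as the root.
The unit-weight case is the {\em directed MIST} problem.
Throughout, $n = |V| \ge 2$ and $m = |A|$.

The undirected problems MwIST and MIST, in which a vertex is internal if its degree is at least $2$, have a long history.
For MIST, the ratio $1/2$ of Prieto and Sloper~\cite{PS03} and of Salamon and Wiener~\cite{SW08}
was raised in several steps to $13/17$ by Chen, Harada, Guo and Wang~\cite{CHGW18}.
For MwIST, Knauer and Spoerhase~\cite{KS15} gave the first constant ratio, $1/3 - \epsilon$.
Chen, Lin, Wang, Chen and Wang~\cite{CLW19} bounded the optimum by a maximum weight matching,
and obtained the ratios $1/2$ on general graphs and $7/12$ on claw-free graphs.
They asked how much further the connection with matchings can be taken.
Biniaz~\cite{Bin22} obtained $3/4 - \epsilon$ on cubic graphs.
Very recently, Zhang and Zhang~\cite{ZZ26} reached $7/10$ on general graphs by rounding a fractional spanning tree with a maximum-entropy distribution.

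The undirected problem is a special case of the directed one.
Replace each edge by two opposite arcs, guess a leaf $r$ of an optimal tree, and reset $w(r)$ to $0$.
A vertex other than $r$ then has a child exactly when its degree is at least $2$, so any ratio for directed MwIST carries over.

On digraphs the problem has been studied mostly in terms of exact and parameterized algorithms,
under the names minimum leaf out-branching and $k$-internal out-branching~\cite{GRK09, CFG10, BKK17}.
In particular, Gutin, Razgon and Kim~\cite{GRK09} solved directed MIST on acyclic digraphs by bipartite matching.
We know of no published constant ratio for directed MwIST.
The undirected algorithms rely on the fact that every forest extends to a spanning tree.
In a digraph this fails badly:
even a set of vertex-disjoint arcs, each lying in some spanning tree, may have only half of its members in any one spanning tree.

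In this paper, we show that half can always be kept.
In Section~\ref{sec2} we prove that the optimum is at most the weight of a bipartite matching on the arcs that pass a dominator test,
and that two spanning trees cover this matching.
The better of the two is a $1/2$-approximation (Theorem~\ref{thm1}),
which extends the general bound of \cite{CLW19} to all digraphs.
The matching upper bound is modeled on \cite{CLW19, GRK09}.
The tool that produces the two trees is the low-high order of Georgiadis and Tarjan~\cite{GT16}, which they introduced to certify dominator trees.
In Section~\ref{sec3} we splice the two trees into a third,
and obtain a $3/5$-approximation for directed MIST on {\em oriented graphs}, that is, digraphs without $2$-cycles (Theorem~\ref{thm2}).
In Section~\ref{sec4} we show that the directed version of the relaxation in \cite{ZZ26} has integrality gap exactly $1/2$ (Theorem~\ref{thm3}),
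so that no rounding of it can certify a better ratio.
We also prove inapproximability bounds of $7/8$ for directed MwIST and $31/32$ for directed MIST (Theorem~\ref{thm4}).

These results concern digraphs only.
They do not improve the ratio $7/10$ for undirected MwIST, and they do not determine the approximation threshold of the directed problem.

\section{The $1/2$-approximation algorithm}\label{sec2}
A vertex $v$ {\em dominates} a vertex $u$ if every path from $r$ to $u$ contains $v$.
There is a tree on $V$ rooted at $r$, the {\em dominator tree}, in which $v$ is an ancestor of $u$ exactly when $v$ dominates $u$.
Here every vertex counts as its own ancestor and descendant.
We write $d(v)$ for the parent of $v$ in the dominator tree.

An arc $(u, v)$ has {\em tail} $u$ and {\em head} $v$.
We call it {\em useful} if $v$ does not dominate $u$; in particular, no useful arc enters $r$.
A {\em matching} is a set of useful arcs with pairwise distinct tails and pairwise distinct heads,
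and its weight is the total weight of its tails.
These are the ordinary matchings of the bipartite graph that has a tail copy and a head copy of each vertex.

Let $M^*$ be a maximum weight matching.
The tail sets of matchings are the independent sets of a transversal matroid.
Hence $M^*$ can be computed in $O(nm)$ time, by scanning the vertices in nonincreasing order of weight and searching for one augmenting path from each.

\begin{lemma}\label{lem1}
Every arc of a spanning tree $T$ is useful, and $T$ contains a matching of weight $w(T)$.
\end{lemma}
\begin{proof}
If $(u, v)$ is an arc of $T$, then the path of $T$ from $r$ to $u$ avoids $v$, so the arc is useful.
Choose one arc of $T$ leaving each internal vertex.
The chosen arcs have distinct tails, and they have distinct heads because no two arcs of $T$ enter the same vertex.
\end{proof}

\begin{corollary}\label{cor1}
An optimal spanning tree $T^*$ satisfies $w(T^*) \le w(M^*)$.
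\end{corollary}

We next describe matchings that extend to spanning trees.
A {\em search order} is a linear order of $V$ that begins with $r$ and in which every other vertex has an earlier in-neighbor.
An arc is {\em forward} in an order if its tail precedes its head.

\begin{lemma}\label{lem2}
If every arc of a matching $M$ is forward in a search order $\pi$, then a spanning tree containing $M$ can be found in $O(m)$ time.
\end{lemma}
\begin{proof}
For each vertex other than $r$ that is not a head of $M$, add to $M$ one forward arc entering it.
Every vertex other than $r$ is now entered by exactly one arc.
All these arcs are forward in $\pi$, so they form no cycle.
\end{proof}

We use the following theorem of Georgiadis and Tarjan.

\begin{lemma}[\cite{GT16}]\label{lem3}
In $O(m)$ time one can compute the dominator tree, together with a preorder $<$ of it, such that each vertex $v \ne r$ satisfies one of the following:
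\begin{itemize}
\item[(a)] $(d(v), v) \in A$;
\item[(b)] there are arcs $(u, v), (u', v) \in A$ with $u < v < u'$, where $u'$ is not a descendant of $v$ in the dominator tree.
\end{itemize}
\end{lemma}

\begin{lemma}\label{lem4}
In $O(m)$ time one can compute two search orders $\pi_1$ and $\pi_2$ such that every useful arc is forward in at least one of them.
\end{lemma}
\begin{proof}
Let $\pi_1$ be the preorder of Lemma~\ref{lem3}.
Let $\pi_2$ be the preorder of the dominator tree obtained by reversing the order of the children of every vertex.
Call two vertices {\em unrelated} if neither is an ancestor of the other in the dominator tree.
A vertex precedes its proper descendants in both orders, whereas two unrelated vertices appear in opposite orders in $\pi_1$ and $\pi_2$.

Both orders begin with $r$.
Consider a vertex $v \ne r$.
In case (a), the in-neighbor $d(v)$ precedes $v$ in both orders.
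In case (b), the in-neighbor $u$ precedes $v$ in $\pi_1$.
The in-neighbor $u'$ is not a descendant of $v$, and it is not an ancestor of $v$ because $v < u'$.
Thus $u'$ and $v$ are unrelated, and $u'$ precedes $v$ in $\pi_2$.
It follows that $\pi_1$ and $\pi_2$ are search orders.

Finally, let $(u, v)$ be a useful arc, so that $v$ is not an ancestor of $u$.
If $u$ is an ancestor of $v$, the arc is forward in both orders.
Otherwise $u$ and $v$ are unrelated, and the arc is forward in exactly one of them.
\end{proof}

\begin{lemma}\label{lem5}
Given a matching $M$, one can find in $O(m)$ time two spanning trees $T_1$ and $T_2$ with $M \subseteq T_1 \cup T_2$.
\end{lemma}
\begin{proof}
For $i = 1, 2$, apply Lemma~\ref{lem2} to the arcs of $M$ that are forward in $\pi_i$.
By Lemma~\ref{lem4}, each arc of $M$ is included at least once.
\end{proof}

The algorithm {\sc Two-Trees} computes $M^*$, applies Lemma~\ref{lem5} to it, and returns the heavier of $T_1$ and $T_2$.

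\begin{theorem}\label{thm1}
The algorithm {\sc Two-Trees} runs in $O(nm)$ time and returns a spanning tree of weight at least $w(M^*)/2$.
It is therefore a $1/2$-approximation for directed MwIST.
\end{theorem}
\begin{proof}
Every tail of $M^*$ is internal in $T_1$ or in $T_2$, and these tails are distinct.
Together with Corollary~\ref{cor1}, this gives
\[
w(T_1) + w(T_2) \ge w(M^*) \ge w(T^*).
\]
The computation of $M^*$ dominates the running time.
\end{proof}

A rooted digraph is {\em reducible} if its useful arcs form no cycle.
This class contains the acyclic digraphs treated in \cite{GRK09}, and on it nothing is lost.

\begin{corollary}\label{cor2}
Directed MwIST on reducible digraphs can be solved exactly in $O(nm)$ time.
\end{corollary}
\begin{proof}
By Lemma~\ref{lem1}, every vertex other than $r$ is entered by a useful arc.
Hence a topological order of the useful arcs is a search order, and all of $M^*$ is forward in it.
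Apply Lemma~\ref{lem2} and Corollary~\ref{cor1}.
\end{proof}

\section{A $3/5$-approximation algorithm for unweighted oriented graphs}\label{sec3}
In this section all weights are $1$ and $D$ has no $2$-cycle.
Let $\nu = |M^*|$, and start with the trees $T_1$ and $T_2$ given by Lemma~\ref{lem5} for $M^*$.
If both trees have only about $\nu/2$ internal vertices, then their internal vertices are almost disjoint.
We shall show that one tree can then keep almost all of them internal.
We first apply the following operation for as long as possible.

\begin{operation}\label{op1}
Suppose that $(u, v) \in M^* - T_i$ for some $i \in \{1, 2\}$, and that $v$ is not an ancestor of $u$ in $T_i$.
Then replace the arc of $T_i$ entering $v$ by $(u, v)$.
\end{operation}

The result is again a spanning tree, since $u$ lies outside the subtree of $v$.
The removed arc is not in $M^*$, because the heads of $M^*$ are distinct.
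So $M^* \cap T_i$ grows, the operation is applied at most $2\nu$ times, and $M^* \subseteq T_1 \cup T_2$ continues to hold.

From now on $T_1$ and $T_2$ denote the final trees.
Let $I_i$ be the set of internal vertices of $T_i$, and put
\[
X = I_1 \cap I_2, \qquad B_i = M^* - T_i \quad (i = 1, 2).
\]
The sets $B_1$ and $B_2$ are disjoint.

\begin{lemma}\label{lem6}
We have $|I_1| + |I_2| \ge \nu + |X|$ and $|B_1| + |B_2| \ge \nu - |X|$.
\end{lemma}
\begin{proof}
The $\nu$ tails of $M^*$ lie in $I_1 \cup I_2$, so $|I_1| + |I_2| = |I_1 \cup I_2| + |X| \ge \nu + |X|$.
An arc of $M^* - (B_1 \cup B_2)$ belongs to both trees, so its tail is in $X$.
There are therefore at most $|X|$ such arcs.
\end{proof}

\begin{lemma}\label{lem7}
The head of every arc of $B_i$ has a child in $T_i$ that belongs to $I_i$.
\end{lemma}
\begin{proof}
Let $(u, v) \in B_i$.
Since Operation~\ref{op1} does not apply, $T_i$ contains a path from $v$ to $u$.
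This path and the arc $(u, v)$ form a cycle of $D$, so the path has at least two arcs.
Its second vertex is a child of $v$ and has a child of its own.
\end{proof}

We now define a third arc set $T_3$.
A vertex $v \ne r$ takes its entering arc from $T_1$ if $v \in I_1$, and from $T_2$ otherwise.

\begin{lemma}\label{lem8}
The set $T_3$ is a spanning tree, and it has at least $\nu - 2|X|$ internal vertices.
\end{lemma}
\begin{proof}
The set $I_1$ contains $r$ and is closed under taking ancestors in $T_1$.
Hence every vertex of $I_1$ is reachable from $r$ in $T_3$.
For a vertex $v \notin I_1$, consider the path of $T_2$ from $r$ to $v$.
The part of this path that follows its last vertex in $I_1$ belongs to $T_3$, so $v$ is reachable too.
Thus $T_3$ is a spanning tree.

The heads of $B_1 \cup B_2$ are $|B_1| + |B_2|$ distinct vertices.
For each head $v$ of $B_i$, let $g(v) \in I_i$ be a child of $v$ in $T_i$, as given by Lemma~\ref{lem7}.

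If $v$ is a head of $B_1$, then $g(v) \in I_1$ keeps its arc from $T_1$, so $v$ is internal in $T_3$.
If $v$ is a head of $B_2$ and $g(v) \notin I_1$, then $g(v)$ keeps its arc from $T_2$, and again $v$ is internal in $T_3$.
In the remaining case, $v$ is a head of $B_2$ and $g(v) \in X$.
Since $v$ is the parent of $g(v)$ in $T_2$, this case occurs for at most $|X|$ vertices $v$.

Therefore $T_3$ has at least $|B_1| + |B_2| - |X|$ internal vertices, which is at least $\nu - 2|X|$ by Lemma~\ref{lem6}.
\end{proof}

\begin{theorem}\label{thm2}
On an oriented graph, a spanning tree with at least $3\nu/5$ internal vertices can be found in $O(nm)$ time.
Hence directed MIST on oriented graphs admits a $3/5$-approximation algorithm.
\end{theorem}
\begin{proof}
By Lemmas~\ref{lem6} and \ref{lem8},
\[
2 w(T_1) + 2 w(T_2) + w(T_3) \ge 2(\nu + |X|) + (\nu - 2|X|) = 3\nu.
\]
So the best of the three trees has at least $3\nu/5$ internal vertices, and $\nu \ge w(T^*)$ by Corollary~\ref{cor1}.
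An applicable instance of Operation~\ref{op1} can be found in $O(n)$ time from a preorder and a postorder numbering of each tree.
All the operations together thus take $O(n^2)$ time, which is within $O(nm)$.
\end{proof}

The restriction to oriented graphs is necessary for a bound in terms of $\nu$.
If $r$ has an arc to every vertex of $k$ disjoint $2$-cycles, then $\nu = 2k$ while the optimum is $k + 1$.
With $k$ directed triangles in place of the $2$-cycles, $\nu = 3k$ and the optimum is $2k + 1$.
So the best constant in the first statement of Theorem~\ref{thm2} lies between $3/5$ and $2/3$.

\section{Limits on the approximation ratio}\label{sec4}
Let $P(D)$ be the convex hull of the incidence vectors of the spanning trees of $D$, and let $\delta^+(v)$ be the set of arcs leaving $v$.
The directed version of the relaxation in \cite{ZZ26} is
\[
\mathrm{LP} = \max \Big\{ \sum_{v \in V} w(v)\, y_v \ : \ x \in P(D), \ \ 0 \le y_v \le \min\{1, x(\delta^+(v))\} \ \text{ for all } v \in V \Big\}.
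\]
Clearly $w(T^*) \le \mathrm{LP}$.

\begin{theorem}\label{thm3}
Every instance satisfies $\mathrm{LP} \le w(M^*) \le 2 w(T^*)$, and there is an oriented graph on which both inequalities are equalities with $w(T^*) > 0$.
Thus the integrality gap is exactly $1/2$.
\end{theorem}
\begin{proof}
Let $(x, y)$ be feasible.
By Lemma~\ref{lem1}, $x$ is supported on useful arcs, and it has total value at most $1$ on the arcs entering any vertex.
For each $v$, scale down the values on $\delta^+(v)$ so that they sum to $y_v$.
The result is a fractional bipartite matching of weight $\sum_v w(v) y_v$.
The bipartite matching polytope is integral, so $\mathrm{LP} \le w(M^*)$.
The second inequality follows from Theorem~\ref{thm1}.

For the example, take two paths $r, a_1, a_2, t$ and $r, b_1, b_2, t$, and two further vertices $p$ and $q$.
Add the arcs
\[
(t, p), \quad (t, q), \quad (p, a_1), \quad (p, a_2), \quad (q, b_1), \quad (q, b_2).
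\]
Let $w(p) = w(q) = 1$, and let all other weights be $0$.
In any spanning tree, $t$ is the parent of $p$ and $q$, and it is reached by one of the two paths.
If this is the first path, both out-neighbors of $p$ are ancestors of $p$, and so $p$ is a leaf.
If it is the second path, then $q$ is a leaf.
Hence $w(T^*) \le 1$.

On the other hand, one spanning tree uses the first path and gives $q$ two children, and another uses the second path and gives $p$ two children.
Their average $x$ has $x(\delta^+(p)) = x(\delta^+(q)) = 1$.
So $\mathrm{LP} = 2$ and $w(T^*) = 1$.
\end{proof}

The choice between two parallel paths can also encode a truth value.
This device is familiar from the forbidden pairs problem of Gabow, Maheshwari and Osterweil~\cite{GMO76}.

Let $\varphi$ be a CNF formula with variables $x_1, \ldots, x_k$ and weighted clauses $C_1, \ldots, C_h$.
We construct a digraph $D_\varphi$ as follows.
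\begin{itemize}
\item
There are vertices $s_0, s_1, \ldots, s_k$, and the root is $s_0$.
\item
For each literal $\ell \in \{x_i, \bar{x}_i\}$, there is a path $P_\ell$ from $s_{i-1}$ to $s_i$.
Its inner vertices are one dummy vertex and one vertex $c_{j,\ell}$ for each clause $C_j$ containing $\ell$.
\item
For each clause $C_j$, there is a {\em clause vertex} $u_j$, with an arc $(s_k, u_j)$ and an arc $(u_j, c_{j,\ell})$ for each $\ell \in C_j$.
\end{itemize}
The vertex $u_j$ has the weight of $C_j$, and all other vertices have weight $0$.
Note that $D_\varphi$ is an oriented graph.

\begin{lemma}\label{lem9}
Given a spanning tree $T$ of $D_\varphi$, one can find in linear time an assignment that satisfies every clause whose vertex is internal in $T$.
Conversely, for every assignment there is a spanning tree in which the vertices of all satisfied clauses are internal.
\end{lemma}
\begin{proof}
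Every clause vertex has parent $s_k$ in $T$.
So the path $Q$ of $T$ from $s_0$ to $s_k$ contains no clause vertex, and for each $i$ it traverses exactly one of $P_{x_i}$ and $P_{\bar{x}_i}$.
Declare a literal $\ell$ false if $Q$ traverses $P_\ell$, and true otherwise.
Suppose that $u_j$ has a child $c_{j,\ell}$.
Every vertex of $Q$ is an ancestor of $u_j$, so $c_{j,\ell}$ is not on $Q$.
Therefore $\ell$ is true and $C_j$ is satisfied.

Conversely, given an assignment, list first the vertices of the path from $s_0$ to $s_k$ formed by the paths of the false literals.
List next the clause vertices, and then the inner vertices of the paths of the true literals, each path in its own order.
This is a search order.
For each satisfied clause $C_j$, choose one arc $(u_j, c_{j,\ell})$ with $\ell$ true.
These arcs are forward, hence useful, and they have distinct tails and distinct heads.
By Lemma~\ref{lem2} they extend to a spanning tree.
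\end{proof}

\begin{theorem}\label{thm4}
An $\alpha$-approximation algorithm for directed MwIST yields an $\alpha$-approximation algorithm for weighted {\sc Max-Sat}.
For every $\epsilon > 0$, it is NP-hard to approximate directed MwIST within $7/8 + \epsilon$, and directed MIST within $31/32 + \epsilon$.
All three statements hold even on oriented graphs.
\end{theorem}
\begin{proof}
The first statement follows from Lemma~\ref{lem9}.
H{\aa}stad~\cite{Has01} proved that, for every $\eta > 0$ and formulas with exactly three literals per clause,
it is NP-hard to distinguish satisfiable formulas from those in which at most a $7/8 + \eta$ fraction of the clauses can be satisfied.
This gives the bound for directed MwIST.

For directed MIST, take such a formula and repeat all its clauses equally often, until $3k + 1 \le \eta h$.
The digraph $D_\varphi$ has $3k + 1 + 3h$ vertices other than clause vertices.
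Give each of them an arc to a new private sink, which makes it internal in every spanning tree.
By Lemma~\ref{lem9}, the maximum number of internal vertices is now $3k + 1 + 3h$ plus the maximum number of satisfiable clauses.
This is at least $4h$ in the satisfiable case, and at most $(31/8 + 2\eta) h$ in the other case.
Taking $\eta < 2\epsilon$ completes the proof.
\end{proof}

\section{Concluding remarks}
We have shown that the connection between internal spanning trees and matchings, found in \cite{CLW19} for undirected graphs, holds on all digraphs,
once the arcs whose head dominates their tail are discarded.
It yields the ratio $1/2$ for directed MwIST, and the ratio $3/5$ for directed MIST on oriented graphs.

Lemmas~\ref{lem2} and \ref{lem4} do not use the assumption that the tails are distinct.
So any set of useful arcs with distinct heads is covered by two spanning trees.
Using weighted matroid intersection in place of bipartite matching, one therefore obtains the ratio $1/2$
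whenever the value of a tree is the maximum weight of a subset of its arcs that is independent in a given matroid.
An example is the number of distinct colors in a spanning tree of an arc-colored digraph.

The approximation threshold of directed MwIST lies between $1/2$ and $7/8$, unless P $=$ NP.
By Theorem~\ref{thm3}, an algorithm with a better ratio needs a stronger upper bound than the matching or the natural relaxation.
It would also be interesting to extend Theorem~\ref{thm2} to digraphs with $2$-cycles,
and to decide whether its constant can be raised to $2/3$.

\end{document}
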